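\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Powerful determinants in any number of variables]
{Hermite--Pad\'e forms, lozenge tilings and\\
powerful determinants in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bombieri, Hunt and van der Poorten discovered that a determinant from Thue's
method, which governs polynomials in two variables with a prescribed
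singularity, is a high power of the number of lozenge tilings of a regular
hexagon. We evaluate the corresponding determinants in any number of
variables. They are products of powers of tiling numbers, with Dynkin indices
as exponents. The underlying identity holds for arbitrary interpolation data
over any commutative ring. In two variables, we also find the greatest common
divisor of the maximal minors of the first underdetermined system, and a basis
of its integer solutions.
\end{abstract}

\maketitle

\section{Introduction}

Thue's method in diophantine approximation starts from a polynomial that
vanishes to high order at prescribed points. Its coefficients solve a linear
system, and their size is controlled by the maximal minors of that system and
by the greatest common divisor of these minors \cite{bv}. In a computational
study of such systems, Bombieri, Hunt and van der Poorten \cite{bhp} were led
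to the identity
\begin{equation}\label{bhp}
\det\left(\binom{j_1}{i_1}\binom{j_2}{i_2}\right)
=\pm\left(\frac{H(l)^3H(3l)}{H(2l)^3}\right)^{\binom{N+2}{3}},
\end{equation}
where $H(n)=0!\,1!\dotsm(n-1)!$. The rows are indexed by the pairs of
non-negative integers in the triangle $i_1+2li_2<2lN$, and the columns by the
lattice points in the parallelogram
$$0\leq j_2\leq N,\qquad 0\leq j_1-2l(N-j_2)<lN.$$
The number in brackets counts the lozenge tilings of a regular hexagon with
side $l$.

The conjecture \eqref{bhp} was proved by van der Poorten \cite{p}, who called
the determinant \emph{powerful}. Another determinant from \cite{bhp} was
evaluated by Krattenthaler and Zeilberger \cite{kz}; see also the survey
\cite{k}. These results concern polynomials in two variables, whereas
auxiliary polynomials in many variables have been standard since the work of
Roth \cite{r}. For those, one has non-vanishing theorems in characteristic
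zero, such as Dyson's lemma in the form of Esnault and Viehweg \cite{ev}, but
they do not give the value of any determinant. We know of no earlier analogue
of \eqref{bhp}, proved or conjectured, in three or more variables.

The purpose of this paper is to find the analogue for any number of variables.
The additional variables are divided into groups of arbitrary sizes, with a
bound on the degree in each group. This covers both a bound on the total degree
and a separate bound for each variable. Our main result, Theorem \ref{main},
expresses the interpolation determinant through Hermite--Pad\'e determinants,
whose orders do not depend on these degree bounds. For matrices of binomial
coefficients the small determinants count lozenge tilings, and we get a closed
product formula, Corollary \ref{bin}. Even in two variables, the regular
hexagon in \eqref{bhp} may be replaced by an arbitrary one, and the tiling
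number by a Schur polynomial. For two variables we also treat a non-square
system, see Theorem \ref{gcd}.

The idea of the proof is to relate the large and the small determinant to one
and the same residue, as in the following diagram.
$$\begin{CD}
\text{Large determinant}@>\text{variation}>\S\ref{svar}>
\text{Residue for forms of high degree}\\
@. @V\text{trace identity}V\text{Appendix}V\\
\text{Small determinant}@>\text{variation}>\S\ref{svar}>
\text{Residue for linear forms}
\end{CD}$$

\vspace*{1mm}
We first show that all solutions of the interpolation problem are generated by
products of Hermite--Pad\'e linear forms. This gives an explicit division
algorithm, from which we compute the logarithmic derivative of the determinant.
The result is the residue of a trace, and passing from linear forms to forms of
higher degree multiplies the trace by a constant. That constant is the
exponent. It remains to find a constant of integration. Since the division
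algorithm works over any ring, this constant is a unit in a polynomial ring
over $\mathbb Z$, hence a sign.

Two of these ingredients have well-known counterparts. Our variation formula is
an algebraic version of Widom's formula for block Toeplitz determinants
\cite{w}. That a change of representation raises a determinant of cohomology,
or a tau function, to the power of the Dynkin index is known in the theory of
$G$-bundles \cite{knr} and of Drinfeld--Sokolov hierarchies \cite{cw}. What we
add is the recognition that \eqref{bhp} is of this nature, an exact version
over $\mathbb Z$, and the resulting evaluations. The proofs do not rely on the
papers just mentioned.

We should state the limits of our results. As in \eqref{bhp}, the degree in
each group of variables equals the order of vanishing in that group. The proof
of Roth's theorem uses systems where the degree is larger. We do not evaluate
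those, and we claim no new diophantine inequality. Moreover, we determine the
greatest common divisor of the minors only in the case of Theorem \ref{gcd}.

\section{Main result}

\subsection{The interpolation problem}\label{sip}

Fix a positive integer $m$, the number of groups. For $1\leq t\leq m$, fix
integers $r_t\geq 2$ and $N_t\geq 1$ and positive integers
$l_{t1},\dots,l_{tr_t}$, and write $w_t=l_{t1}+\dots+l_{tr_t}$. Let $\cA$ be
the set of arrays $\alpha=(\alpha_{tk})_{1\leq t\leq m,\,1\leq k\leq r_t}$ of
non-negative integers such that $\sum_k\alpha_{tk}=N_t$ for each $t$. We put
$$\alpha\cdot l=\sum_{t,k}\alpha_{tk}l_{tk},\qquad
n(\alpha)=\sum_t w_t\alpha_{t1},\qquad
y^\alpha=\prod_{t,k}y_{tk}^{\alpha_{tk}}.$$

Let $R$ be a commutative ring with unit. The interpolation data consist of
monic polynomials $W_t\in R[x]$ of degree $w_t$ and arbitrary polynomials
$g_{tk}\in R[x]$, normalized by $g_{t1}=1$.

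Let $\cF$ be the free $R[x]$-module with basis $(y^\alpha)_{\alpha\in\cA}$.
Its elements are the polynomials that are homogeneous of degree $N_t$ in the
group of variables $y_{t1},\dots,y_{tr_t}$, for each $t$. The substitution
\begin{equation}\label{sub}
y_{t1}=1,\qquad y_{tk}=g_{tk}(x)+u_{tk},\quad k\geq 2,
\end{equation}
turns $P\in\cF$ into
\begin{equation}\label{exp}
\sum_{\beta\in\cA}P_\beta(x)\prod_{t}\prod_{k\geq 2}u_{tk}^{\beta_{tk}}.
\end{equation}
We ask that each $P_\beta$ be divisible by
$W^\beta=\prod_tW_t^{\beta_{t1}}$, a monic polynomial of degree $n(\beta)$.
Equivalently, $P$ should be in the kernel of the $R[x]$-linear map
$$\varphi:\cF\rightarrow\cQ=\bigoplus_{\beta\in\cA}R[x]/(W^\beta),\qquad
\varphi(P)=(P_\beta)_{\beta\in\cA}.$$

Let $\cE\subseteq\cF$ be the $R$-module with basis $x^jy^\alpha$,
$0\leq j<\alpha\cdot l$. In the summand $R[x]/(W^\beta)$ of $\cQ$ we use the
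basis $x^i$, $0\leq i<n(\beta)$. By symmetry, $\sum_{\alpha\in\cA}\alpha_{tk}$
does not depend on $k$, so
$\sum_\alpha\alpha\cdot l=\sum_\alpha n(\alpha)$. Thus, $\cE$ and $\cQ$ have
the same rank. Our object of study is
$$D=\det\big(\varphi|_{\cE}\big),$$
taken with some fixed ordering of the two bases.

If we keep only the group $t$ and replace $N_t$ by $1$, then $D$ becomes a
determinant of order $w_t$, which we call $\Delta_t$. Its columns contain the
coefficients of the remainders of
$$x^jg_{tk}(x),\qquad 1\leq k\leq r_t,\quad 0\leq j<l_{tk},$$
modulo $W_t$. This is the classical determinant of Hermite--Pad\'e
approximation \cite{m}.

\subsection{Notation}

The exponents in our formulas are
\begin{equation}\label{kap}
\kappa_t=\binom{N_t+r_t}{r_t+1}\prod_{s\neq t}\binom{N_s+r_s-1}{r_s-1}.
\end{equation}
The first factor is the Dynkin index of the $N_t$-th symmetric power of the
vector representation of $\mathfrak{sl}_{r_t}$. When $m=1$, we drop the index
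$t$.

For a set $S$ of $w$ non-negative integers, let
\begin{equation}\label{ts}
T(S)=\det_{0\leq i<w,\ s\in S}\binom si
=\frac1{H(w)}\prod_{s,s'\in S,\ s<s'}(s'-s).
\end{equation}
This is the number of lozenge tilings of a trapezoid with dents at the
positions $S$ \cite{clp}. Intervals $[a,b)$ will be intervals of integers. If
$S=[0,a)\cup[a+c,a+b+c)$, then $T(S)$ is MacMahon's number
$$M(a,b,c)=\frac{H(a)H(b)H(c)H(a+b+c)}{H(a+b)H(a+c)H(b+c)}$$
of lozenge tilings of a hexagon with sides $a,b,c,a,b,c$.

For a Laurent series $f$ in $x^{-1}$, we write $[f]_+$ for its polynomial part
and $\Res f$ for the coefficient of $x^{-1}$. The notation $O(x^{-1})$ stands
for a series with only negative powers. These conventions apply entrywise to
vectors and matrices.

\subsection{Statement of main result}

\begin{theorem}\label{main}
For all interpolation data over any commutative ring,
\begin{equation}\label{maineq}
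D=\pm\prod_{t=1}^m\Delta_t^{\kappa_t}.
\end{equation}
The sign depends only on the integers $r_t$, $N_t$, $l_{tk}$ and on the
ordering of the bases.
\end{theorem}

The extension of \eqref{bhp} is the following special case.

\begin{corollary}\label{bin}
Let $e_{tk}$ be non-negative integers such that, for each $t$, the intervals
$[e_{tk},e_{tk}+l_{tk})$, $1\leq k\leq r_t$, are disjoint. Let $S_t$ be their
union and write $\alpha\cdot e=\sum_{t,k}\alpha_{tk}e_{tk}$. Then
\begin{equation}\label{bineq}
\det\left(\binom{j+\alpha\cdot e}{i}\prod_{t=1}^m\prod_{k=2}^{r_t}
\binom{\alpha_{tk}}{\beta_{tk}}\right)=\pm\prod_{t=1}^mT(S_t)^{\kappa_t},
\end{equation}
where the rows are indexed by $\beta\in\cA$, $0\leq i<n(\beta)$, and the
columns by $\alpha\in\cA$, $0\leq j<\alpha\cdot l$.
\end{corollary}

The entries in \eqref{bineq} are the Taylor coefficients at $(1,\dots,1)$ of
monomials in $1+\sum_t(r_t-1)$ variables. By \eqref{ts}, no prime factor of the
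determinant exceeds the largest diameter of the sets $S_t$. Hence, the
interpolation problem is uniquely solvable in every characteristic above this
bound, however large the degrees $N_t$ are.

As a first example, take $m=1$, $l_k=l$ and $e_k=2l(r-k)$. Then
\eqref{bineq} evaluates a determinant of order $rl\binom{N+r-1}{r}$, for
polynomials in $r$ variables, as
$$\pm\left(\frac{H(l)^r}{H(rl)}\prod_{d=1}^{r-1}
\left(\frac{H((2d-1)l)H((2d+1)l)}{H(2dl)^2}\right)^{r-d}
\right)^{\binom{N+r}{r+1}}.$$
For $r=2$, this is \eqref{bhp}.

Next, take $m=1$, $r=3$, $(l_1,l_2,l_3)=(1,1,1)$ and $(e_1,e_2,e_3)=(0,1,3)$.
This gives
$$\det\left(\binom{j_1}{i_1}\binom{j_2}{i_2}\binom{j_3}{i_3}\right)
=\pm 3^{\binom{N+3}4},$$
where the non-negative indices satisfy
$$i_1+3i_2+3i_3<3N,\qquad j_2+j_3\leq N,\qquad 0\leq j_1-j_2-3j_3<N.$$

Finally, take $r_t=2$, $(l_{t1},l_{t2})=(a_t,b_t)$ and
$(e_{t1},e_{t2})=(0,a_t+c_t)$ for all $t$. Each additional variable then has
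its own degree bound and its own hexagon, and the determinant equals
$$\pm\prod_{t=1}^mM(a_t,b_t,c_t)^{\binom{N_t+2}3\prod_{s\neq t}(N_s+1)}.$$

Separating the interpolation nodes gives a weighted version.

\begin{corollary}\label{schur}
In the situation of Corollary \ref{bin}, assume that $e_{t1}=0$, and take
$g_{tk}=x^{e_{tk}}$ and $W_t=\prod_{i=1}^{w_t}(x-z_{ti})$. Define partitions
$\lambda^t$ by $S_t=\{\lambda^t_i+w_t-i:1\leq i\leq w_t\}$. Then
$$D=\pm\prod_{t=1}^ms_{\lambda^t}(z_{t1},\dots,z_{tw_t})^{\kappa_t},$$
where $s_\lambda$ is the Schur polynomial.
\end{corollary}

For $r_t=2$ and $z_{ti}=q^{i-1}$, the Schur polynomial is a power of $q$ times
the volume generating function for plane partitions in a box
\cite[\S I.5]{mac}. We thus have a $q$-analogue of \eqref{bhp}. For $r_t=2$,
distinct nodes and general $g_{t2}$, the small determinant is a discrete
Selberg-type sum; see \eqref{sel}.

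Our last result concerns the smallest underdetermined system. Let
$R=\mathbb Z$, $m=1$ and $r=2$. Let $\cE_N^+$ be the lattice with basis
$x^jy^\alpha$, $0\leq j\leq\alpha\cdot l$; this adds $N+1$ columns to the
matrix. Let $\cK_N$ be the kernel of $\varphi$ on $\cE_N^+$, and $G_N$ the
greatest common divisor of the maximal minors of the enlarged matrix.

\begin{theorem}\label{gcd}
Assume that $\Delta\neq0$. If $f_1,f_2$ is a basis of the lattice $\cK_1$, then
the products $f_1^kf_2^{N-k}$, $0\leq k\leq N$, form a basis of $\cK_N$.
Moreover,
\begin{equation}\label{gcdeq}
G_N=|\Delta|^{\binom{N+1}3}\,G_1^{\binom{N+1}2}.
\end{equation}
\end{theorem}

This applies to the matrix in \eqref{bhp}, with the parallelogram widened to
$0\leq j_1-2l(N-j_2)\leq lN$. In that case $|\Delta|=M(l,l,l)$, and $G_1$ is
the greatest common divisor of the tiling numbers $T(S)$, where $S$ runs over
the $2l$-element subsets of $[0,l+1)\cup[2l,3l+1)$. For instance, $l=1$ gives
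$G_1=1$ and $G_N=2^{\binom{N+1}3}$.

\section{Proofs}

\subsection{Products of Hermite--Pad\'e forms}\label{shp}

We identify $\cF$ with the row vectors over $R[x]$ indexed by $\cA$. Let
$A=(A_1,\dots,A_m)$ be a tuple of matrices, with $A_t$ of order $r_t$. We write
$\rho(A)$ for the matrix of the substitution
$y_{tk}\mapsto\sum_j(A_t)_{kj}y_{tj}$. In other words, row $\alpha$ of
$\rho(A)$ is
$$\prod_{t,k}\Big(\sum_j(A_t)_{kj}\,y_{tj}\Big)^{\alpha_{tk}}.$$
Then $\rho(AA')=\rho(A)\rho(A')$. If $x^L$ is the tuple of diagonal matrices
$\diag(x^{l_{t1}},\dots,x^{l_{tr_t}})$, then
$$\Lambda=\rho(x^L)=\diag(x^{\alpha\cdot l})_{\alpha\in\cA},\qquad
\cE=\{P\in\cF:\ P\Lambda^{-1}=O(x^{-1})\}.$$

Assume that each $\Delta_t$ is a unit in $R$. Then the polynomials $x^ig_{tj}$,
$0\leq i<l_{tj}$, form a basis of $R[x]/(W_t)$. Expanding $x^{l_{tk}}g_{tk}$ in
this basis gives linear forms
$$b_{tk}=x^{l_{tk}}y_{tk}+\sum_{j=1}^{r_t}p_{tkj}(x)\,y_{tj},\qquad
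\deg p_{tkj}<l_{tj},$$
which become divisible by $W_t$ when $y_{tj}=g_{tj}(x)$. These are the
Hermite--Pad\'e forms. Let $B_t$ be the matrix whose $k$-th row contains the
coefficients of $b_{tk}$, and let $B=(B_1,\dots,B_m)$. By the degree bounds,
$$B=Cx^L,\qquad C_t=I+O(x^{-1}).$$
Consequently,
\begin{equation}\label{fac}
\rho(B)=\Gamma\Lambda,\qquad \Gamma=\rho(C)=I+O(x^{-1}).
\end{equation}
In particular, $\Gamma$ is invertible over $R[[x^{-1}]]$. For $P\in\cF$, we
define the remainder
\begin{equation}\label{pi}
\pi(P)=P-\big[P\Lambda^{-1}\Gamma^{-1}\big]_+\,\Gamma\Lambda .
\end{equation}

\begin{lemma}\label{div}
Assume that each $\Delta_t$ is a unit in $R$. Then $\pi$ maps $\cF$ to $\cE$,
is the identity on $\cE$ and satisfies $\varphi\circ\pi=\varphi$. Moreover, $D$
is a unit in $R$.
\end{lemma}

\begin{proof}
Since $\Gamma\Lambda=\rho(B)$ has polynomial entries, $\pi(P)\in\cF$. Further,
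$$\pi(P)\Lambda^{-1}
=\Big(P\Lambda^{-1}\Gamma^{-1}-\big[P\Lambda^{-1}\Gamma^{-1}\big]_+\Big)\Gamma
=O(x^{-1}),$$
so $\pi(P)\in\cE$. If $P\in\cE$, then $P\Lambda^{-1}\Gamma^{-1}=O(x^{-1})$ and
$\pi(P)=P$.

The substitution \eqref{sub} turns $b_{tk}$ into a multiple of $W_t$ plus a
linear form in $u_{t2},\dots,u_{tr_t}$. Hence, in a product of $N_t$ such
factors, the coefficient of a monomial of degree $d$ in these variables is
divisible by $W_t^{N_t-d}$. For the monomial indexed by $\beta$, we have
$N_t-d=\beta_{t1}$. Different groups involve different variables $u_{tk}$, so
every row $\prod_{t,k}b_{tk}^{\alpha_{tk}}$ of $\rho(B)$ is in the kernel of
$\varphi$. As $\varphi$ is $R[x]$-linear, $\varphi\circ\pi=\varphi$.

The substitution \eqref{sub} is a bijection from $\cF$ onto the set of all
expressions \eqref{exp}. Thus, $\varphi$ is surjective, and so is
$\varphi|_\cE$, because $\varphi=\varphi\circ\pi$. A surjection between free
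modules of the same finite rank has a right inverse, so its determinant is a
unit.
\end{proof}

\subsection{The logarithmic derivative}\label{svar}

In this subsection, $R$ is a field and all $\Delta_t\neq0$. Fix a group $t$, an
index $k\geq2$ and a polynomial $h\in R[x]$. Let $D(\varepsilon)$ denote the
determinant obtained when $g_{tk}$ is replaced by $g_{tk}+\varepsilon h$. It is
a polynomial in $\varepsilon$, and $D(0)\neq0$ by Lemma \ref{div}.

\begin{proposition}\label{var}
With $C_t'=dC_t/dx$, we have
\begin{equation}\label{vareq}
\frac{d}{d\varepsilon}\log D(\varepsilon)\Big|_{\varepsilon=0}
=\kappa_t\Res\Big(h\,x^{l_{tk}-l_{t1}}\big(C_t^{-1}C_t'\big)_{1k}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Define $\rho_*$ by
$\rho(I+\varepsilon Z)=I+\varepsilon\rho_*(Z)+O(\varepsilon^2)$. Let $E$ be the
tuple of matrices whose only non-zero entry is $(E_t)_{k1}=1$, and put
$Y=\rho_*(hE)$. Then $PY=h\,y_{t1}\,\partial P/\partial y_{tk}$. In particular,
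the diagonal entries of $Y$ vanish.

Replacing $g_{tk}$ by $g_{tk}+\varepsilon h$ in \eqref{sub} has the same effect
as first substituting $y_{tk}\mapsto y_{tk}+\varepsilon hy_{t1}$. By Lemma
\ref{div}, the new interpolation map is therefore
$$P\mapsto\varphi\big(P\rho(I+\varepsilon hE)\big)
=\varphi\Big(\pi\big(P\rho(I+\varepsilon hE)\big)\Big).$$
On $\cE$, this is $\varphi|_\cE$ composed with an endomorphism of the form
$P\mapsto P+\varepsilon\pi(PY)+O(\varepsilon^2)$. Hence, the left-hand side of
\eqref{vareq} is the trace $\tau$ of $P\mapsto\pi(PY)$ on $\cE$.

We compute $\tau$ in the basis $x^{\alpha\cdot l-s}y^\alpha$, where
$1\leq s\leq\alpha\cdot l$. Write
$$\Lambda Y\Lambda^{-1}\Gamma^{-1}=\sum_nU_nx^n,\qquad
\Gamma=\sum_{n\geq0}\Gamma_nx^{-n}.$$
For $P=x^{\alpha\cdot l-s}y^\alpha$, the vector
$[PY\Lambda^{-1}\Gamma^{-1}]_+$ is row $\alpha$ of
$\sum_{n\geq s}U_nx^{n-s}$. Since $Y_{\alpha\alpha}=0$, it follows from
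\eqref{pi} that the coefficient of $P$ in $\pi(PY)$ is
$$-\sum_{n\geq s}(U_n\Gamma_n)_{\alpha\alpha}.$$
The matrix $\Gamma\Lambda$ has polynomial entries, so column $\alpha$ of
$\Gamma_n$ vanishes for $n>\alpha\cdot l$. Thus, only $n\leq\alpha\cdot l$
contributes, and each such $n$ occurs for exactly $n$ values of $s$. Summing
over $s$ and $\alpha$ gives
$$\tau=-\sum_{n\geq1}n\tr(U_n\Gamma_n)
=\Res\tr\big(\Lambda Y\Lambda^{-1}\,\Gamma^{-1}\Gamma'\big).$$

Since $\rho$ is multiplicative,
$$\Lambda Y\Lambda^{-1}=\rho_*\big(h\,x^LEx^{-L}\big)
=h\,x^{l_{tk}-l_{t1}}\rho_*(E),\qquad
\Gamma^{-1}\Gamma'=\rho_*(C^{-1}C').$$
The result now follows from Lemma \ref{trace} in the Appendix.
\end{proof}

The residue in \eqref{vareq} involves only the data of the group $t$, and does
not depend on $N_t$. We may apply Proposition \ref{var} to this group alone,
with $N_t=1$. The determinant is then $\Delta_t$ and the exponent \eqref{kap}
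is $1$. Comparing the two instances gives
\begin{equation}\label{cmp}
\frac{d}{d\varepsilon}\log D(\varepsilon)\Big|_{\varepsilon=0}
=\kappa_t\,\frac{d}{d\varepsilon}\log\Delta_t(\varepsilon)\Big|_{\varepsilon=0}.
\end{equation}

\subsection{Completion of the proof of Theorem \ref{main}}

Choose an integer $d\geq\max_tw_t$. Let $R_0$ be the polynomial ring over
$\mathbb Z$ in the non-leading coefficients of the $W_t$. Let $R_1$ be the
polynomial ring over $R_0$ in the coefficients of polynomials $g_{tk}$,
$k\geq2$, of degree at most $d$. It suffices to prove \eqref{maineq} over
$R_1$, since any interpolation data arise by specialization when $d$ is large
enough.

Consider first the special data
\begin{equation}\label{spec}
g_{tk}=x^{l_{t1}+\dots+l_{t,k-1}}
\end{equation}
over $R_0$. The polynomials $x^jg_{tk}$, $0\leq j<l_{tk}$, are then
$1,x,\dots,x^{w_t-1}$, so $\Delta_t=\pm1$. By Lemma \ref{div}, $D$ is a unit in
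$R_0$, that is, $D=\pm1$.

In particular, the $\Delta_t$ are non-zero in $R_1$, and we may apply
\eqref{cmp} over the fraction field of $R_1$. Taking $h=1,x,\dots,x^d$, and
noting that $\Delta_s$ does not involve $g_{tk}$ for $s\neq t$, we find that
$$\frac{D}{\prod_t\Delta_t^{\kappa_t}}$$
has vanishing partial derivatives with respect to all coefficients of all the
$g_{tk}$. As the characteristic is zero, this quotient lies in the fraction
field of $R_0$. The specialization \eqref{spec} shows that it is $\pm1$, with a
sign that does not depend on $d$. This proves Theorem \ref{main}.

\subsection{Evaluation of the small determinants}\label{ssm}

To prove Corollary \ref{bin}, let $R=\mathbb Z$ and $W_t=(x-1)^{w_t}$, so that
$W^\beta=(x-1)^{n(\beta)}$. Fix $\nu\geq\max_\beta n(\beta)$. Since $x$ is
invertible modulo $(x-1)^\nu$, we can choose $g_{tk}\in\mathbb Z[x]$ with
$$g_{tk}\equiv x^{e_{tk}-e_{t1}}\pmod{(x-1)^\nu}.$$
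For $\alpha,\beta\in\cA$, we have
$\sum_{t,k}(\alpha_{tk}-\beta_{tk})(e_{tk}-e_{t1})=\alpha\cdot e-\beta\cdot e$.
Hence, $P=x^jy^\alpha$ satisfies
$$x^{\beta\cdot e}P_\beta\equiv x^{j+\alpha\cdot e}
\prod_t\prod_{k\geq2}\binom{\alpha_{tk}}{\beta_{tk}}\pmod{(x-1)^{n(\beta)}}.$$
The coefficient of $(x-1)^i$ on the right is the matrix entry in
\eqref{bineq}. Passing from the basis $x^i$ to the basis $(x-1)^i$ is a
unitriangular transformation, and so is multiplication by $x^{\beta\cdot e}$ in
the latter basis. Thus, the matrix in \eqref{bineq} differs from that of
$\varphi|_\cE$ by row operations that are invertible over $\mathbb Z$, and its
determinant is $\pm D$. The same argument for one group, with $N_t=1$, gives
$\Delta_t=\pm T(S_t)$ by \eqref{ts}. Corollary \ref{bin} follows. The row
operations apply equally to additional columns, so Theorem \ref{gcd} may be
used for the widened binomial matrices.

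For Corollary \ref{schur}, we may treat the nodes as indeterminates, and we
drop the index $t$. Evaluation at $z_1,\dots,z_w$ multiplies the coefficient
vector of a remainder by a Vandermonde matrix. This gives
$$\Delta=\pm\frac{\det_{1\leq i\leq w,\ s\in S}(z_i^s)}
{\det_{1\leq i\leq w,\ 0\leq s<w}(z_i^s)}=\pm s_\lambda(z_1,\dots,z_w),$$
as required.

Finally, let $r=2$, let the nodes be distinct elements of a field and let $g_2$
be arbitrary. The functionals $f\mapsto\sum_iz_i^jf(z_i)/W'(z_i)$,
$0\leq j<l_2$, are unitriangular combinations of the $l_2$ highest coefficients
of the remainder of $f$. They vanish on the columns $1,x,\dots,x^{l_1-1}$.
Thus, $\pm\Delta$ is a Hankel determinant of order $l_2$, and the Cauchy--Binet
formula gives
\begin{equation}\label{sel}
\Delta=\pm\sum_{1\leq i_1<\dots<i_{l_2}\leq w}\
\prod_{a<b}(z_{i_b}-z_{i_a})^2\prod_{a}\frac{g_2(z_{i_a})}{W'(z_{i_a})}.
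\end{equation}

\subsection{Proof of Theorem \ref{gcd}}

We write $\cE_N$, $\cQ_N$ and $D_N$ to show the dependence on $N$. By Theorem
\ref{main}, $|D_N|=|\Delta|^{\binom{N+2}3}\neq0$. Hence, $\cK_N$ has rank
$N+1$.

The products $f_1^kf_2^{N-k}$ lie in $\cE_N^+$, since the coefficient of $y_j$
in $f_i$ has degree at most $l_j$. They lie in the kernel of $\varphi$ by the
argument used for Lemma \ref{div}. To see that they form a basis of $\cK_N$, it
is enough to show that they are linearly independent modulo every prime $p$.

The lattice $\cK_1$ is the kernel of a map to a torsion-free group, so it is a
direct summand of $\cE_1^+$. Thus, the reductions $\bar f_1,\bar f_2$ are
linearly independent over $\mathbb F_p$, and hence over its algebraic closure
$\overline{\mathbb F}_p$. A linear relation between the products would be a
non-zero binary form that vanishes at $(\bar f_1,\bar f_2)$. Such a form splits
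into linear factors over $\overline{\mathbb F}_p$. As
$\overline{\mathbb F}_p[x,y_1,y_2]$ is an integral domain, one of the factors
would vanish at $(\bar f_1,\bar f_2)$, a contradiction. This proves the first
statement.

Let $\theta_N:\cE_N^+\rightarrow\mathbb Z^{N+1}$ be the map that extracts the
coefficients of the monomials $x^{\alpha\cdot l}y^\alpha$. It is surjective,
with kernel $\cE_N$. We have
$$|D_N|=[\cQ_N:\varphi(\cE_N)],\qquad G_N=[\cQ_N:\varphi(\cE_N^+)]$$
and
$$\varphi(\cE_N^+)/\varphi(\cE_N)\cong\cE_N^+/(\cE_N+\cK_N)
\cong\mathbb Z^{N+1}/\theta_N(\cK_N).$$
Consequently,
\begin{equation}\label{ind}
|D_N|=G_N\,[\mathbb Z^{N+1}:\theta_N(\cK_N)].
\end{equation}

Let $\Theta$ be the $2\times2$ matrix with rows $\theta_1(f_1)$ and
$\theta_1(f_2)$. By \eqref{ind} with $N=1$, $|\det\Theta|=|\Delta|/G_1$.
Leading coefficients are multiplicative, so the vectors
$\theta_N(f_1^kf_2^{N-k})$ are the rows of the $N$-th symmetric power of
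$\Theta$. That matrix has determinant $(\det\Theta)^{\binom{N+1}2}$. Inserting
this in \eqref{ind} gives
$$|\Delta|^{\binom{N+2}3}=G_N\left(\frac{|\Delta|}{G_1}\right)^{\binom{N+1}2},$$
which is \eqref{gcdeq}.

\section*{Appendix. The trace identity}

\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

We record here the computation that produces the exponents \eqref{kap}. As in
\S\ref{svar}, $E$ is the tuple whose only non-zero entry is $(E_t)_{k1}=1$,
where $k\geq2$.

\begin{lemma}\label{trace}
For any tuple of matrices $Z=(Z_1,\dots,Z_m)$,
$$\tr\big(\rho_*(E)\rho_*(Z)\big)=\kappa_t\,(Z_t)_{1k}.$$
\end{lemma}

\begin{proof}
The matrix $\rho_*(Z)$ acts on forms as the derivation
$$\sum_{s,i,j}(Z_s)_{ij}\,y_{sj}\frac{\partial}{\partial y_{si}}.$$
Thus, $\rho_*(E)$ sends $y^\alpha$ to $\alpha_{tk}y^\alpha y_{t1}/y_{tk}$. The
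only term of $\rho_*(Z)$ that returns this monomial to a multiple of $y^\alpha$
is $(Z_t)_{1k}\,y_{tk}\,\partial/\partial y_{t1}$. The trace is therefore
$$(Z_t)_{1k}\sum_{\alpha\in\cA}\alpha_{tk}(\alpha_{t1}+1).$$
The sum factors over the groups. A group $s\neq t$ contributes the number
$\binom{N_s+r_s-1}{r_s-1}$ of its monomials. The group $t$ contributes the
coefficient of $z^{N_t}$ in
$$\frac z{(1-z)^2}\cdot\frac1{(1-z)^2}\cdot\frac1{(1-z)^{r_t-2}}
=\frac z{(1-z)^{r_t+2}},$$
which is $\binom{N_t+r_t}{r_t+1}$.
\end{proof}

\end{document}
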